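\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recurrence of Random Walks in Adaptive Monotone Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A walker moves on a graph whose conductances are changed, monotonically and within fixed bounds, by an adversary who watches it. We show that on every vertex-transitive graph of subexponential growth, and for every $\eps>0$, the adversary can make the walk recurrent by raising conductances from $1$ to $1+\eps$, once per edge. The case of $\Z^d$, $d\ge3$, confirms a prediction of Amir, Benjamini, Gurel-Gurevich and Kozma. On a Cayley graph of a linear or solvable group this is possible for every $\eps$ if and only if the group is virtually nilpotent, and on a regular tree of degree at least three no bounded monotone changes suffice. We also determine how far the adversary can shrink the range on $\Z^d$, $d\ge2$. Whatever he does, at least $cn^{d/(d+1)}$ sites are visited in $n$ steps, and an explicit rule attains this order.
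\end{abstract}

\section{Introduction}

Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} describe a \emph{random walk in changing environment} (RWCE) as a contest between Theseus, who walks at random, and Daedalus, who rebuilds the labyrinth around him. Consider a rematch in three dimensions. The Minotaur waits at the origin of $\Z^3$, and Theseus, who knows P\'olya's theorem, expects to meet it only finitely many times. Daedalus is allowed very little. He may widen each corridor once, by one percent, and may never narrow it again. Can he send Theseus back to the Minotaur infinitely often?

If he must fix his schedule in advance, he cannot. This was conjectured in \cite{ABGK} and is now known on every transient graph \cite{LP}. If he may watch Theseus, he can, for a reason that has little to do with $\Z^3$.

\begin{theorem}\label{main}
Let $G$ be an infinite vertex-transitive graph of subexponential growth, and let $0<\eps<1$. There is a recurrent RWCE on $G$ in which every conductance starts at $1$ and changes at most once, to $1+\eps$. The same holds with $1-\eps$ in place of $1+\eps$.
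\end{theorem}

A recurrent example with bounded increasing conductances on $\Z^d$, $d\ge3$, was predicted in \cite[Remark 7.2]{ABGK}, and as far as we know none has been given. Theorem \ref{main} also covers all nilpotent groups and all groups of intermediate growth, and its proof uses no heat kernel estimates. It follows from a general principle (Theorem \ref{transfer}): on a transitive graph without cut vertices, if arbitrarily small \emph{unrestricted} changes can force recurrence, then so can arbitrarily small monotone ones.

We then find the limits of this power. Among linear and solvable groups the growth assumption is necessary (Theorem \ref{groups}). On a regular tree Daedalus loses however large his bounded changes are (Theorem \ref{tree}). On $\Z^d$, \emph{every} bounded monotone RWCE visits at least $cn^{d/(d+1)}$ sites in $n$ steps (Theorem \ref{range}). This is sharp: for every $\eps$, an explicit rule keeps the range of this order and brings the walk to the origin about $n^{1/(d+1)}$ times (Theorem \ref{central}).

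\textbf{Related works:} For adaptive environments, \cite{ABGK} gives recurrence and transience criteria on $\mathbb N$ and on trees, and a transient example on $\Z^2$, called MAW, which imitates the excited walk of \cite{BW}. The rules we use are variants of MAW. Park and Ray \cite{PR} show that sufficiently slow adaptive changes preserve the type, and Dembo, Huang and Sidoravicius \cite{DHS} study walks that open new edges as they move. For nonadaptive environments, Li and Park \cite{LP} prove the conjectures of \cite{ABGK} for increasing conductances and refute them, on specially built networks, for decreasing ones; see also \cite{DHMP,Mou}.

The walk on $\Z^d$ that is pushed towards the origin at first visits was proposed by Kozma \cite{Koz}, who sketched a proof of recurrence. Recurrence and shape theorems at scale $n^{1/(d+1)}$ have recently been proved for such walks \cite{Ng,Si,BNPS}. There the push is prescribed directly and does not come from bounded monotone conductances. The scale in Theorem \ref{central}, and the use of radial test functions, come from this line of work.

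Bou-Rabee and Peres \cite{BP} proved the lower bound $cn^{d/(d+1)}$ for the range of once-reinforced random walk. Their proof uses the fact that this walk is simple inside the fully reinforced region. Theorem \ref{range} extends their almost sure bound to arbitrary monotone rules, which may change any edges at any time. Like the arguments of \cite{BP} and \cite{LP}, its proof combines a telescoping sum with the Cauchy--Schwarz inequality.

\textbf{Structure of the paper:} Section \ref{defs} sets up the model and Section \ref{ex} has two examples. Theorem \ref{main} is proved in Section \ref{trans}. Section \ref{expo} treats exponential growth and Section \ref{lattice} treats $\Z^d$. Section \ref{open} lists open problems.

\section{Definitions}\label{defs}

Graphs are infinite, connected and simple, and are regular of finite degree $q$. We fix a root $o$, at which walks start unless we say otherwise, and write $B_r$ for the ball of radius $r$ around it.

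\begin{definition}
An \emph{RWCE} is a process $(X_t,C_t)_{t\ge0}$, adapted to a filtration $(\F_t)$, where $C_t$ assigns positive conductances to the edges and
\[
\P(X_{t+1}=y\mid\F_t)=\frac{C_t(X_t,y)}{C_t(X_t)},\qquad C_t(x)=\sum_{y\sim x}C_t(x,y).
\]
It has \emph{contrast at most $K$} if all conductances lie in $[m,Km]$ for some constant $m>0$. It is \emph{increasing} if $C_{t+1}\ge C_t$ for all $t$, \emph{decreasing} if $C_{t+1}\le C_t$ for all $t$, and \emph{monotone} in either case. It is \emph{recurrent} (\emph{transient}) if almost surely every vertex is visited infinitely (finitely) often.
\end{definition}

If the contrast is at most $K$, every step has conditional probability in $[1/(Kq),K/q]$. So almost surely the walk leaves every finite set, and it visits either all vertices infinitely often or none. We write
\[
R_n=\{X_0,\dots,X_n\},\qquad \ell_n(x)=\sum_{t<n}\frac{\one\{X_t=x\}}{C_t(x)}
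\]
for the range and the local time.

\begin{definition}
A \emph{marking} is a set $D$ of directed edges $e=(e^-,e^+)$, with tail $e^-$ and head $e^+$, that contains at most one orientation of each edge. An edge $e\in D$ is \emph{live} at time $t$ if $e^+\notin R_t$. Given $a>0$, $a\neq1$, the \emph{$(D,a)$-walk} is the RWCE in which live edges have conductance $a$ and all other edges have conductance $1$. Its law, when started at $x$, is denoted by $\P^D_x$.
\end{definition}

This walk is increasing for $a<1$ and decreasing for $a>1$, with contrast $K=\max(a,1/a)$. MAW is the case where $a=1/2$ and $D$ consists of the leftward edges of $\Z^2$. The law of the walk does not change if each unmarked edge keeps conductance $a$ until one of its endpoints is visited, so we may take $C_0$ to be constant. After a stopping time the walk continues as a $(D',a)$-walk, where $D'$ is the set of live edges.

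Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and $\nabla f(e)=f(e^+)-f(e^-)$. For $e\in D$ put
\[
b_n(e)=\sum_{t<n}\frac{\one\{X_t=e^-,\ e\text{ is live at time }t\}}{C_t(X_t)}.
\]
Every live edge incident to $X_t$ has tail $X_t$. Hence, for every function $f$,
\begin{equation}\label{dynkin}
f(X_n)-f(X_0)=\sum_x\ell_n(x)\Delta f(x)+(a-1)\sum_{e\in D}b_n(e)\nabla f(e)+M_n^f,
\end{equation}
where $M^f$ is a martingale. The walk thus behaves like simple random walk, with an additional push whose direction is fixed by the marking. The next lemma says that the push is actually felt.

\begin{lem}\label{live}
Let $G$ be transitive without cut vertices, and fix $a$. There are $L$ and $c_0>0$ with the following property. Let $D$ be a marking, let $e\in D$ satisfy $e^+\ne X_0$, and let $\sigma_e$ be the first time the walk is at a neighbor of $e^+$. Then on $\{\sigma_e<\infty\}$,
\[
\P\bigl(b_{\sigma_e+L}(e)\ge c_0\mid\F_{\sigma_e}\bigr)\ge c_0 .
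\]
\end{lem}

\begin{proof}
Choose $L$ so that any two neighbors of any vertex are joined by a path of length less than $L$ that avoids this vertex. At time $\sigma_e$ the head $e^+$ is unvisited. With probability at least $(Kq)^{-L}$ the walk follows such a path to $e^-$, and $e$ is still live when it arrives.
\end{proof}

We use one concentration inequality, essentially from \cite{Fr}. Let $Z$ be a martingale with $Z_0=0$, increments bounded by $B$, and predictable quadratic variation $\langle Z\rangle$. If $0<\lambda\le1/B$, then $\exp(\pm\lambda Z-\lambda^2\langle Z\rangle)$ are supermartingales. So, with probability at least $1-2e^{-u}$,
\begin{equation}\label{freed}
|Z_t|\le\lambda\langle Z\rangle_t+u/\lambda\quad\text{for all }t.
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

\section{Simple examples}\label{ex}

\begin{example}\label{home}
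If $G$ has subexponential growth, then for every $K>1$ it carries a recurrent, nonmonotone RWCE of contrast at most $K$.
\end{example}

\begin{proof}
At time $t$ give conductance $K$ to the edges that lead from $X_t$ closer to $o$, and $1$ to all others. This is the homesick walk studied by Lyons \cite{Ly}. It is the walk on the fixed network in which an edge at distance $j$ from $o$ has conductance $K^{-j}$. These conductances are summable, so the walk is recurrent.
\end{proof}

\begin{example}\label{nonam}
If $G$ is nonamenable, there is $K>1$ such that every RWCE of contrast at most $K$ is transient.
\end{example}

\begin{proof}
Simple random walk has spectral radius $\varrho<1$ (see \cite{Woe}), and $\P(X_n=x)\le(K\varrho)^n$.
\end{proof}

In Example \ref{home} the walk is pushed at every visit to every vertex. A marked edge stops pushing as soon as its head has been visited, and this is the difficulty to be overcome.

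\section{RWCE on transitive graphs}\label{trans}

\begin{theorem}\label{transfer}
Let $G$ be a transitive graph without cut vertices. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $K>1$ there is a recurrent RWCE on $G$, not necessarily monotone, of contrast at most $K$.
\item[(ii)] For every $a\neq1$ there is a marking $D$ such that the $(D,a)$-walk is recurrent.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (i). The converse rests on a dichotomy. If marked walks return to each vertex only a bounded number of times on average, then a single push per edge is as good as a small permanent drift, and (i) shows that a small drift is enough. If there is no such bound, then by transitivity we can make the walk return to $o$ many times, which is almost what we want.

Assume (i), fix $a$, and let $K=\max(a,1/a)$. Write $\nabla^\pm f(x)=\sum_{y\sim x}(f(y)-f(x))_\pm$, so that $\Delta f=\nabla^+f-\nabla^-f$.

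\begin{lem}\label{test}
For every $\delta\in(0,1)$ there is a function $f$ with values in $[0,1]$ such that $f(o)=0$, $f\le\delta$ on $B_2$, $f=1$ outside a finite set, and
\[
\Delta f(x)\le\delta\min\{\nabla^+f(x),\nabla^-f(x)\}\qquad\text{for all }x\ne o .
\]
\end{lem}

\begin{proof}
Fix $r\ge3$. There is a function $f_r$ with values in $[0,1]$, equal to $0$ at $o$ and to $1$ outside $B_r$, such that
\begin{equation}\label{bell}
f_r(x)=\min_{1\le w\le1+\delta}\frac{\sum_{y\sim x}w(y)f_r(y)}{\sum_{y\sim x}w(y)}\qquad\text{for }x\in B_r\setminus\{o\}.
\end{equation}
Indeed, the right side is monotone and continuous in $f_r$, so iterating it from the indicator of the complement of $B_r$ gives an increasing sequence that converges to a solution.

The minimizing weights show that $\nabla^+f_r\le(1+\delta)\nabla^-f_r$ on $B_r\setminus\{o\}$. The same holds outside $B_r$, where $\nabla^+f_r=0$. Thus $\Delta f_r\le\delta\nabla^-f_r$ off $o$. Wherever $\Delta f_r>0$ we have $\nabla^-f_r<\nabla^+f_r$, so the required inequality follows.

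Let $X$ be a recurrent RWCE of contrast at most $1+\delta$. By \eqref{bell}, $(f_r(X_t))_{t\ge1}$ is a submartingale until $X$ leaves $B_r\setminus\{o\}$. So $\E f_r(X_1)$ is at most the probability of leaving $B_r$ before returning to $o$, which tends to $0$ as $r\to\infty$. Hence $f_r\to0$ on $B_1$. For $x\neq o$ and $y\sim x$ we have $f_r(y)-f_r(x)\le2\nabla^-f_r(x)\le2qf_r(x)$, so $f_r\to0$ on $B_2$ as well. Take $f=f_r$ with $r$ large.
\end{proof}

\begin{lem}\label{infinite}
The supremum $M$, over all markings $D$, of the expected number of visits to $o$ under $\P^D_o$ is infinite.
\end{lem}

\begin{proof}
Suppose that $M<\infty$. Take $f$ from Lemma \ref{test}, with $\delta$ to be chosen, and let
\[
D=\{e:(a-1)\nabla f(e)<0\}.
\]
This is a finite marking. Let $p(x)$ be the probability that the $(D,a)$-walk visits $x$. From its first visit to $x$ it continues as a marked walk, so by transitivity it makes at most $Mp(x)$ visits to $x$ on average. In particular $\E\ell_\infty(x)\le KMp(x)$, the walk is transient, and $f(X_n)\to1$. Taking expectations in \eqref{dynkin} and letting $n\to\infty$ gives
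\begin{equation}\label{balance}
1=\sum_x\Bigl(\E\ell_\infty(x)\,\Delta f(x)-|a-1|\sum_{e\in D:\,e^-=x}\E b_\infty(e)\,|\nabla f(e)|\Bigr),
\end{equation}
where only finitely many terms are nonzero.

Let $x\notin B_1$. Every $e\in D$ with tail $x$ has $e^+\ne o$, so Lemma \ref{live} gives $\E b_\infty(e)\ge c_0^2p(x)$. The sum $S(x)$ of $|\nabla f(e)|$ over these edges is $\nabla^+f(x)$ if $a<1$ and $\nabla^-f(x)$ if $a>1$. The term of $x$ in \eqref{balance} is therefore at most
\[
p(x)S(x)\bigl(KM\delta-|a-1|c_0^2\bigr),
\]
which is nonpositive for small $\delta$. The vertices of $B_1$ contribute at most $(q+1)KMq\delta$ in total, which is less than $1$ for small $\delta$. This contradicts \eqref{balance}.
\end{proof}

Say that a marking \emph{avoids} a set if none of its edges has an endpoint there.

\begin{lem}\label{far}
For every $r$ and every $\eta>0$ there is a marking $D$ that avoids $B_r$ and satisfies $\P^D_o(\text{no return to }o)\le\eta$.
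\end{lem}

\begin{proof}
Suppose that this fails for some $r$ and $\eta$. Fix a closed path from $o$, of length $m$ say, that visits all of $B_{r+1}$, and consider any marked walk. At each visit to $o$ it has conditional probability at least $(Kq)^{-m}$ of following this path. If it does, it is back at $o$ and its live edges avoid $B_r$, so with conditional probability at least $\eta$ it never returns. Therefore $M\le(m+1)(Kq)^m/\eta$, contrary to Lemma \ref{infinite}.
\end{proof}

To combine such markings we need to know that finitely many additional marked edges do little harm.

\begin{lem}\label{finite}
For all $k$ and $\eta>0$ there is $\eta'>0$ with the following property. Let $D\cup F$ be a marking, with $D\cap F=\emptyset$ and $|F|\le k$. Then for every $x$ and every event $\mathcal A$ determined by the trajectory, $\P^D_x(\mathcal A)\le\eta'$ implies $\P^{D\cup F}_x(\mathcal A)\le\eta$.
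\end{lem}

\begin{proof}
Let $N$ count the steps taken from the tail of a live edge of $F$. Under $\P_x^{D\cup F}$, each such step reaches the head of that edge with conditional probability at least $1/(Kq)$. So $N$ has mean at most $kKq$. The two transition probabilities agree at all other steps, and their ratio is at most $K^2$ at these. Hence
\[
\P^{D\cup F}_x(\mathcal A\cap\{N\le j\})\le K^{2j}\,\P_x^D(\mathcal A)
\]
for cylinder events $\mathcal A$, and therefore for all events. It follows that $\P^{D\cup F}_x(\mathcal A)\le kKq/j+K^{2j}\eta'$. Choose $j$ and then $\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
We construct radii $1=r_1<r_2<\cdots$ and markings $D_k$ that lie inside $B_{r_{k+1}}$ and avoid $B_{r_k+2}$, with the following property.
\begin{quote}
$(*)$ For every $F\subset D_1\cup\dots\cup D_{k-1}$ and every $x$ at distance $r_k+1$ from $o$, the $(D_k\cup F,a)$-walk from $x$ hits $o$ before leaving $B_{r_{k+1}-1}$ with probability at least $1/2$.
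\end{quote}
Given $r_k$ and the earlier markings, take $D$ from Lemma \ref{far}, avoiding $B_{r_k+2}$. With probability $q^{-r_k-1}$ the $(D,a)$-walk from $o$ follows a given geodesic to $x$, and all marked edges are then still live. So $\P_x^D(\text{never hit }o)\le q^{r_k+1}\eta$. If $\eta$ is small enough, Lemma \ref{finite} gives $\P_x^{D\cup F}(\text{never hit }o)\le1/4$ for each of the finitely many pairs $(x,F)$. Choose $r_{k+1}>r_k+2$ so large that, for all these pairs, $o$ is hit before leaving $B_{r_{k+1}-1}$ with probability at least $1/2$. Let $D_k$ consist of the edges of $D$ inside $B_{r_{k+1}}$. Then $(*)$ holds.

Now use the marking $\bigcup_kD_k$, and let $\tau_k<\infty$ be the first time the walk is at distance $r_k+1$ from $o$. At time $\tau_k$ all edges of $D_k$ are live, and the later markings have no effect until the walk leaves $B_{r_{k+1}-1}$. By $(*)$, given $\F_{\tau_k}$, the walk visits $o$ between $\tau_k$ and $\tau_{k+1}$ with probability at least $1/2$. By the conditional Borel--Cantelli lemma, it almost surely does so for infinitely many $k$.
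\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q=2$, then $G=\Z$ and no changes are needed. Let $q\ge3$. We claim that $G$ has no cut vertex. Otherwise every vertex lies in at least two blocks. Consider the paths from $o$ in which consecutive edges lie in different blocks. The blocks form a tree, so distinct paths of this kind have distinct endpoints. Each can be continued by one step. If there is only one continuation, the new edge is a block by itself, and there are $q-1\ge2$ choices for the next step. Thus $|B_{2n}|\ge2^n$, a contradiction.

Example \ref{home} verifies (i). Apply (ii) with $a=1/(1\pm\eps)$, take $C_0$ constant as in Section \ref{defs}, and divide all conductances by $a$.
\end{proof}

\section{RWCE on graphs of exponential growth}\label{expo}

\begin{theorem}\label{groups}
Let $G$ be a Cayley graph of an infinite finitely generated group $\Gamma$ that is linear or virtually solvable. If $\Gamma$ is virtually nilpotent, the conclusion of Theorem \ref{main} holds for every $\eps$. Otherwise there is $K>1$ such that every RWCE on $G$ of contrast at most $K$, monotone or not, is transient.
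\end{theorem}

We use three algebraic facts.
\begin{itemize}
\item A finitely generated linear group is virtually solvable or contains a nonabelian free group \cite{Ti}.
\item If a finitely generated group is virtually solvable but not virtually nilpotent, then some finite index subgroup has a homomorphism, with an image that is not virtually nilpotent, to the group of maps $\xi\mapsto\alpha\xi+\beta$ of some field. This is due to Groves \cite{Gr}; see \cite[Theorem 1.2]{BC}.
\item If $\alpha$ has infinite order in the multiplicative group of a finitely generated field, then $|\alpha|\ne1$ for some absolute value on that field \cite[Lemma 4.1]{Ti}.
\end{itemize}
The same reduction to the affine group was used by Meyerovitch and Yadin \cite{MY} to construct harmonic functions.

\begin{proof}
Virtually nilpotent groups have polynomial growth, which gives the first claim. By Example \ref{nonam} we may assume for the second that $\Gamma$ is virtually solvable. Let $H$ be the subgroup and $\rho$ the homomorphism given by Groves' theorem. We may take the field to be finitely generated. The multipliers $\alpha$ form a finitely generated abelian group, which is infinite because $\rho(H)$ is not virtually abelian. Fix an absolute value for which some multiplier has $|\alpha|\neq1$. Being nonabelian, $\rho(H)$ contains a nontrivial translation, and by conjugation infinitely many.

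Write each $x\in\Gamma$ as $h_xr_x$, with $h_x\in H$ and $r_x$ in a fixed finite set of coset representatives. Let $\rho(h_x)$ be the map $\xi\mapsto\alpha(x)\xi+\beta(x)$. For $x\sim x'$ the element $h_x^{-1}h_{x'}$ lies in a fixed finite set, so
\begin{equation}\label{aff}
\bigl|\log|\alpha(x')|-\log|\alpha(x)|\bigr|\le C,\qquad|\beta(x')-\beta(x)|\le C|\alpha(x)|.
\end{equation}
The Laplacian of $\log|\alpha|$ depends only on the coset $Hx$, and its sum over the cosets is zero because opposite edges cancel. Solving the Poisson equation on the finite graph of cosets, we obtain a function of $Hx$ whose sum $y$ with $\log|\alpha|$ is harmonic. Put
\[
s=\max(y,\log|\beta|),\qquad z=s-y\ge0,\qquad\Phi=s+e^{-z/2}.
\]
By \eqref{aff}, the functions $y$, $s$ and $\Phi$ are Lipschitz.

Until the last paragraph, $X$ is simple random walk from $x$, and $Y_t=y(X_t)-y(x)$. This is a martingale whose increments depend only on the current coset and the next generator, and are not all zero. The martingale central limit theorem gives, uniformly in $x$,
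\begin{equation}\label{clt}
\E(Y_t)_+\ge c\sqrt t,\qquad\E Y_t^2\le Ct\qquad\text{for all large }t.
\end{equation}
We will find a bounded function $T(x)\ge1$ such that $I=\Phi(X_{T(x)})-\Phi(x)$ satisfies
\begin{equation}\label{gain}
\E I\ge ce^{-z(x)/2},\qquad|I|\le Ce^{-z(x)/2}.
\end{equation}

\emph{Large $z$.} Fix $m$ for which \eqref{clt} holds. Then $\E e^{Y_m/2}\ge1+c$. If $z(x)$ is large, \eqref{aff} shows that $|s(X_m)-s(x)|\le Ce^{-z(x)}$, and so
\[
\Phi(X_m)-\Phi(x)=e^{-z(x)/2}\bigl(e^{Y_m/2}-1\bigr)+O(e^{-z(x)}).
\]
Hence there is $z_0$ such that \eqref{gain} holds with $T(x)=m$ whenever $z(x)>z_0$.

\emph{Bounded $z$.} We claim that for every $\eta>0$ there are $T_0$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{anti}
\P\bigl(|\beta(X_T)|\le\kappa e^{y(x)}\bigr)\le\eta\qquad\text{for all }x\text{ and all }T\ge T_0 .
\end{equation}
Choose $N\ge2/\eta$ elements $k_i\in H$, represented by words whose lengths have the same parity, such that the $\rho(k_i)$ are translations by distinct amounts $t_i$. After padding, all the elements $r^{-1}k_ir$, with $r$ a coset representative, are represented by words of one length $J$. Cut time into blocks of length $J$. Call a block \emph{special} if it starts at some $x'$ and spells the chosen word for one of the $N$ elements $r_{x'}^{-1}k_ir_{x'}$. For large $T_0$, a special block is completed by time $T_0$ with probability at least $1-\eta/2$.

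Condition on the position of the first special block and on all steps outside it. The index $i$ is then uniform, and $\beta(X_T)$ equals $\alpha(x')t_i$ plus a quantity that does not depend on $i$. Also $|\alpha(x')|\ge c(T_0)e^{y(x)}$. So if $\kappa$ is small, at most one value of $i$ gives $|\beta(X_T)|\le\kappa e^{y(x)}$. This proves \eqref{anti}.

We always have $s(X_T)-y(x)\ge Y_T$, and off the event in \eqref{anti} we have $s(X_T)-y(x)\ge(Y_T)_+-|\log\kappa|$. By \eqref{clt} and Cauchy--Schwarz,
\[
\E s(X_T)-y(x)\ge c\sqrt T-|\log\kappa|-C\sqrt{\eta T}.
\]
Taking $\eta$ small and then $T$ large makes this at least $z_0+2$. For $z(x)\le z_0$ and $T(x)=T$ we get $\E I\ge1$ and $|I|\le C$, which gives \eqref{gain}.

\emph{Perturbation.} Now let $X$ be any RWCE of contrast at most $K$. The conditional law of its next $j$ steps has density in $[K^{-j},K^j]$ with respect to that of simple random walk. So for $K$ close to $1$, \eqref{gain} holds for it conditionally on any past, with $c/2$ in place of $c$. For a small fixed $\lambda>0$, the conditional mean of $e^{-\lambda I}$ is then at most $1-c'e^{-z(x)/2}$. Put $\tau_0=0$ and $\tau_{j+1}=\tau_j+T(X_{\tau_j})$. Summing the decrements of the positive supermartingale $e^{-\lambda\Phi(X_{\tau_j})}$ gives
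\[
\sum_j\E\exp\bigl(-\lambda\Phi(X_{\tau_j})-z(X_{\tau_j})/2\bigr)<\infty .
\]
Thus each vertex appears finitely often among the $X_{\tau_j}$. The gaps $\tau_{j+1}-\tau_j$ are bounded, so $X$ is transient.
\end{proof}

On trees, large contrast does not help either. The decreasing case of the next theorem follows from \cite[Theorem 5.2]{ABGK}, and the case of once-reinforced walk is due to Durrett, Kesten and Limic \cite{DKL}.

\begin{theorem}\label{tree}
On a regular tree of degree at least $3$, every monotone RWCE of finite contrast is transient.
\end{theorem}

\begin{proof}
Let the conductances be increasing, with values in $[1,K]$. Start the walk at a neighbor $v$ of $o$, and let $\mathcal S$ be the event that it reaches depth $n$ before $o$. Let $s_n>0$ be the infimum of $\P(\mathcal S)$ over all such RWCE. It is nonincreasing in $n$. It suffices to bound $s_n$ from below uniformly, since every excursion from $o$ then has a uniformly positive chance of lasting forever.

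Fix a descendant $z$ of $v$ at depth $m<n$. Let $r_t(j)\in[1/K,1]$ be the resistance of the $j$-th edge of the path from $o$ to $z$. For a vertex $x$ whose projection to this path has depth $k$, put $h_t(x)=\sum_{j\le k}r_t(j)$. Until the walk hits $o$ or $z$, the function $h_t$ is harmonic for $C_t$ at $X_t$. Since $h_{t+1}(x)\ge k/K$,
\[
h_t(x)\le h_{t+1}(x)\exp\Bigl(\sum_{j\le m}\frac Kj\bigl(r_t(j)-r_{t+1}(j)\bigr)\Bigr).
\]
So $h_t(X_t)\exp\bigl(\sum_{j\le m}\frac Kj(r_0(j)-r_t(j))\bigr)$ is a submartingale until that time. It starts at $1/K$ or above, vanishes at $o$, and is at most $e^Km^{K+1}$. Hence the walk reaches $z$ or depth $n$ before $o$ with probability at least $p=K^{-1}e^{-K}m^{-K-1}$. Fix $m$ with $2^{m-1}p\ge4$.

Suppose that $\P(\mathcal S)\le p/2$. Each of the at least $2^{m-1}$ vertices $z$ is then hit before both $o$ and depth $n$ with probability at least $p/2$. Given this, with probability at least $s_n$ the walk goes on to depth $n$ before hitting the parent of $z$. These events are disjoint for different $z$, so $\P(\mathcal S)\ge2s_n$. We conclude that $s_n\ge\min(p/2,2s_n)$, and therefore $s_n\ge p/2$.
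\end{proof}

\section{RWCE on $\Z^d$}\label{lattice}

In this section $d\ge2$, $o=0$, $|x|$ is the Euclidean norm, and $u=\log^2n$. For each $n$ we apply \eqref{freed} polynomially many times with this $u$. By the Borel--Cantelli lemma, almost surely all the resulting bounds hold for all large $n$. We use this without further comment.

\subsection{A lower bound for every monotone environment}

\begin{theorem}\label{range}
There is $c_d>0$ such that every monotone RWCE on $\Z^d$ of contrast at most $K$ satisfies
\[
\liminf_{n\to\infty}\frac{|R_n|}{(n/K)^{d/(d+1)}}\ge c_d\qquad\text{almost surely.}
\]
\end{theorem}

We split the local time into a martingale, which is negligible, and a remainder whose Dirichlet energy is bounded deterministically by the size of the range.

Assume that the conductances lie in $[1,K]$. Fix $n$ and let $\Lambda=[-2n,2n]^d$. Let $g_t$ be the inverse of the Laplacian $f\mapsto\sum_{y\sim\cdot}C_t(\cdot,y)(f(\cdot)-f(y))$ on functions that vanish outside $\Lambda$, and let $g$ be the corresponding matrix for unit conductances. Write $\En(f)$ for the sum of $(\nabla f)^2$ over undirected edges. We use the following standard facts; see \cite{LyP,Woe}.
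\begin{itemize}
\item As quadratic forms, $0\le g_t\le g$, and $g_t$ is monotone in $t$.
\item We have $0\le g_t(y,x)\le g(x,x)\le\gamma:=C\log n$. Also $|g_t(y,x)-g_t(y',x)|\le1$ for $y\sim y'$, since a unit current is at most $1$ on each edge.
\item The effective resistance $\langle\delta_x-\delta_y,g(\delta_x-\delta_y)\rangle$ is at most $C\log(2+|x-y|)$.
\item Finitely supported functions satisfy $\|f\|_2^2\le C|\operatorname{supp}f|^{2/d}\En(f)$, and for $d\ge3$ also $\|f\|_{2d/(d-2)}^2\le C\En(f)$.
\end{itemize}
For $x\in\Lambda$ and $t<n$ put
\[
\xi_t(x)=g_t(X_{t+1},x)-g_t(X_t,x),\qquad w(x)=-\sum_{t<n}\xi_t(x),\qquad Q(x)=\sum_{t<n}\E[\xi_t(x)^2\mid\F_t].
\]
Since $\E[\xi_t(x)\mid\F_t]=-\one\{X_t=x\}/C_t(x)$, we have
\begin{equation}\label{split}
\ell_n(x)=w(x)+M(x),
\end{equation}
where $M(x)$ is the value at time $n$ of a martingale with increments at most $2$ and quadratic variation at most $Q(x)$.

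For $1\le t<n$ let $A_t=\pm(g_t-g_{t-1})$, with the sign that makes it positive semidefinite, and let $A_n=g_{n-1}$. By monotonicity the sum telescopes, and
\begin{equation}\label{tele}
\sum_{t=1}^nA_t\le2g .
\end{equation}

\begin{lem}\label{energy}
Almost surely $\En(w)\le C_d|R_n|$.
\end{lem}

\begin{proof}
Let $\mu_t=\delta_{X_t}-\delta_0$. Summation by parts gives $w=\sum_{t=1}^n\pm A_t\mu_t$. For a sequence $\nu=(\nu_t)$ of vectors define the seminorm $\|\nu\|_A=(\sum_t\langle\nu_t,A_t\nu_t\rangle)^{1/2}$. With $\varphi=g^{-1}w$, Cauchy--Schwarz and \eqref{tele} give
\[
\En(w)=\langle w,\varphi\rangle\le\|\mu\|_A\,\langle\varphi,2g\varphi\rangle^{1/2}=\|\mu\|_A\,(2\En(w))^{1/2}.
\]
So $\En(w)\le2\|\mu\|_A^2$.

Let $\pi_j$ round each coordinate towards zero to a multiple of $2^j$, and let $J$ be minimal with $2^J\ge|R_n|$. Then $\pi_J=0$ on $R_n$. The set $R_n$ is covered by a path of length at most $2|R_n|$, and any $2^j$ consecutive steps have boundedly many images under $\pi_j$. Hence $|\pi_j(R_n)|\le C2^{-j}|R_n|$ for $j<J$. Write $\mu=\sum_{j<J}\mu^j$, where $\mu^j_t=\delta_{\pi_jX_t}-\delta_{\pi_{j+1}X_t}$. Since $\pi_{j+1}=\pi_{j+1}\circ\pi_j$, \eqref{tele} gives
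\[
\|\mu^j\|_A^2\le2\sum_{p\in\pi_j(R_n)}\bigl\langle\delta_p-\delta_{\pi_{j+1}p},\,g(\delta_p-\delta_{\pi_{j+1}p})\bigr\rangle\le C(j+1)2^{-j}|R_n|.
\]
Summing the square roots over $j$ yields $\|\mu\|_A\le C|R_n|^{1/2}$.
\end{proof}

\begin{lem}\label{noise}
Fix $\eta>0$ and let $h=\eta(n/K)^{1/(d+1)}$. Almost surely, for all large $n$ with $|R_n|\le h^d$, there is a function $\zeta\ge0$ on $\Lambda$ such that $|M|\le2h+\zeta$ and $\sum_x\zeta(x)\le h^{d+1}$.
\end{lem}

\begin{proof}
By \eqref{freed} with $\lambda=u/h$, we have $|M(x)|\le h+uQ(x)/h$ for all $x\in\Lambda$.

Let $d\ge4$. For $s>0$, the function $\min(g_t(y,\cdot),s)$ has energy at most $s$. The Sobolev inequality gives $|\{x:g_t(y,x)\ge s\}|\le Cs^{-d/(d-2)}$. As $d/(d-2)\le2$, $g_t\le C$ and $|\Lambda|\le(5n)^d$, integrating over $s$ gives $\sum_xg_t(y,x)^2\le C\log n$. Thus $\sum_xQ(x)\le Cn\log n$, and we may take $\zeta=uQ/h$.

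Let $d\le3$, and fix $x$. Put $\theta_t=g_t(X_{t+1},x)^2-g_t(X_t,x)^2$. Then $|\theta_t|\le2\gamma|\xi_t(x)|$ and
\[
\E[\theta_t\mid\F_t]\ge\E[\xi_t(x)^2\mid\F_t]-2\gamma\,\frac{\one\{X_t=x\}}{C_t(x)}.
\]
The martingale $Z$ with increments $\theta_t-\E[\theta_t\mid\F_t]$ has $\langle Z\rangle_n\le4\gamma^2Q(x)$. By \eqref{freed} with $\lambda=1/(8\gamma^2)$,
\[
Q(x)\le\sum_{t<n}\theta_t+2\gamma\ell_n(x)+\tfrac12Q(x)+8\gamma^2u .
\]
Regrouping the sum gives $\sum_t\theta_t\le\gamma^2+2\gamma\sum_t|A_t(X_t,x)|$. By Cauchy--Schwarz and \eqref{tele},
\[
\sum_t|A_t(X_t,x)|\le\Bigl(\sum_{y\in R_n}\sum_tA_t(y,y)\Bigr)^{1/2}\Bigl(\sum_tA_t(x,x)\Bigr)^{1/2}\le2\gamma|R_n|^{1/2}.
\]
Therefore $Q(x)\le4\gamma\ell_n(x)+C\gamma^2(u+h^{3/2})$. After multiplication by $u/h$, the last term is $o(h)$. We may take $\zeta=4\gamma u\ell_n/h$, whose sum is $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
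Suppose that $n$ is large and $|R_n|\le h^d$, and let $v=(w-3h)_+$. Outside $R_n$ we have $\ell_n=0$, so $w\le2h+\zeta$ there. The support of $v$ thus lies in $R_n\cup\{\zeta>h\}$ and has at most $2h^d$ points. By Lemma \ref{energy},
\[
\|v\|_1\le(2h^d)^{1/2}\|v\|_2\le Ch^{d/2+1}\En(w)^{1/2}\le Ch^{d+1}.
\]
Now \eqref{split} gives
\[
\frac n{2dK}\le\sum_{x\in R_n}\ell_n(x)\le\sum_{x\in R_n}\bigl(v(x)+5h+\zeta(x)\bigr)\le Ch^{d+1}=C\eta^{d+1}\frac nK,
\]
where $C$ depends only on $d$. This is impossible if $\eta=\eta(d)$ is small.
\end{proof}

\subsection{An explicit rule that attains the bound}

Every edge of $\Z^d$ has an \emph{inner} endpoint, the one closer to the origin, and an \emph{outer} one. The \emph{central marking} directs every edge outwards if $a<1$ and inwards if $a>1$. For $a<1$ the rule is: on the first visit to a site, raise the conductances of the edges that lead from it towards the origin. This is the example suggested in \cite[Remark 7.2]{ABGK}.

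\begin{theorem}\label{central}
For every $d\ge2$ and $a\ne1$ there are $c,C>0$ such that the $(D,a)$-walk with the central marking almost surely satisfies the following for all large $n$, with $r=n^{1/(d+1)}$. Its range obeys $cr^d\le|R_n|\le Cr^d$, and every site $z$ with $|z|\le cr$ is visited between $cr$ and $Cr$ times before time $n$. In particular the walk is recurrent.
\end{theorem}

Constants may now depend on $a$. Let $\partial f(e)$ be the value of $f$ at the outer endpoint of $e$ minus its value at the inner endpoint. For both signs of $a-1$, \eqref{dynkin} reads
\begin{equation}\label{dyn2}
f(X_n)-f(0)=\sum_x\ell_n(x)\Delta f(x)-|a-1|\sum_eb_n(e)\,\partial f(e)+M^f_n .
\end{equation}

\begin{lem}\label{compare}
For each deterministic $\varphi:D\to[0,1]$ and all large $n$, with probability at least $1-Ce^{-u}$,
\[
c\sum_{e^-\in R_n}\varphi(e)-Cu\;\le\;\sum_e\varphi(e)b_n(e)\;\le\;C\sum_{e^+\in R_n}\varphi(e)+Cu .
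\]
The constants do not depend on $\varphi$.
\end{lem}

\begin{proof}
Let $I_n$ be the sum of $\varphi(e)$ over the edges crossed while live by time $n$. Then $I_n\le\sum_{e^+\in R_n}\varphi(e)$. The compensator of $I_n$ is $a\sum_e\varphi(e)b_n(e)$, and it also bounds the quadratic variation of the compensated process. The upper bound follows from \eqref{freed} with $\lambda=1/2$.

For the lower bound use Lemma \ref{live}. Let $P_t$ be the sum of $\varphi(e)$ over the edges with $\sigma_e=t$ and $e^+\neq0$, of which there are at most $4d^2$. Let $P'_t$ be the same sum, restricted to the edges with $b_{t+L}(e)\ge c_0$. Then $P'_t$ is $\F_{t+L}$-measurable and $\E[P'_t\mid\F_t]\ge c_0P_t$. For each residue of $t$ modulo $L$, apply \eqref{freed} with $\lambda=1/(8d^2)$ to the martingale with increments $P_t'-\E[P'_t\mid\F_t]$. This gives
\[
\frac1{c_0}\sum_e\varphi(e)b_n(e)\ge\sum_{t\le n-L}P'_t\ge\frac{c_0}2\sum_{t\le n-L}P_t-Cu .
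\]
An edge with tail in $R_n$ has $\sigma_e\le n$, so all but boundedly many of these edges are counted in the last sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
For $x\neq0$, let $e_x$ be a marked edge with tail $x$ that is parallel to an axis $i$ for which $|x_i|$ is largest.

\emph{The range.} Fix $A\ge1$ and let $m=\lceil Ar\rceil$. Take $f(x)=\sum_iF(x_i)$, where $F(k)=k^2$ for $|k|\le m$ and $F(k)=2m|k|-m^2$ otherwise. Then
\[
f\ge f(0)=0,\qquad\Delta f\le2d,\qquad0\le\partial f\le2m,\qquad\partial f(e_x)\ge\min(\|x\|_\infty,m).
\]
By \eqref{freed}, $|M^f_n|\le Cmu\sqrt n=o(n)$. So \eqref{dyn2} and Lemma \ref{compare}, with $\varphi=\partial f/(2m)$, give $\sum_{x\in R_n}\min(\|x\|_\infty,m)\le Cn$ for large $n$, with $C$ independent of $A$. Hence
\[
|\{x\in R_n:\|x\|_\infty\ge Ar\}|\le Cr^d/A .
\]
Taking $A=1$ gives $|R_n|\le Cr^d$. Theorem \ref{range} gives $|R_n|\ge cr^d$. Thus, for a large fixed $A$, at least $cr^d/2$ sites of $R_n$ satisfy $\|x\|_\infty<Ar$.

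\emph{Upper bound on the local time.} Let $\psi(x)=\int_0^\infty(p_t(0)-p_t(x))\,dt$, where $p_t$ is the heat kernel of $\Delta$. Then $\Delta\psi=\delta_0$. The kernel $p_t$ is a product of one-dimensional kernels, each decreasing in $|x_i|$, so $\partial\psi\ge0$. By the standard expansions \cite[Theorems 4.3.1 and 4.4.4]{LL}, $\psi(x)=O(\log(2+|x|))$, its first and second differences are $O((1+|x|)^{1-d})$ and $O((1+|x|)^{-d})$, and $\partial\psi(e_x)\ge c|x|^{1-d}$ for large $|x|$.

Apply \eqref{dyn2} to $\psi_z=\psi(\cdot-z)$, for each $z$ with $\|z\|_\infty\le n$:
\begin{equation}\label{rep}
\ell_n(z)=|a-1|\sum_eb_n(e)\,\partial\psi_z(e)-M_n^{\psi_z}+O(\log n).
\end{equation}
Since $|R_n|\le Cr^d$, we have $\sum_{y\in R_n}(1+|y-z|)^{1-d}\le Cr$. By Lemma \ref{compare}, the first term of \eqref{rep} is at most $Cr$. Let $\ell^*=\max_y\ell_n(y)$. The quadratic variation of the martingale is at most
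\[
C\sum_y\ell_n(y)(1+|y-z|)^{2-2d}\le C\ell^*\log n .
\]
So \eqref{freed} with $\lambda=r^{-1/2}$ gives $|M_n^{\psi_z}|\le Cr^{-1/2}\ell^*\log n+r^{1/2}u$. Maximizing \eqref{rep} over $z$ yields $\ell^*\le Cr$. Consequently $M_n^{\psi_z}=o(r)$, uniformly in $z$.

\emph{Lower bound on the local time.} For $z=0$ all terms of the sum in \eqref{rep} are nonnegative. Apply Lemma \ref{compare} and keep only the edges $e_x$ with $x\in R_n$ and $\|x\|_\infty<Ar$. This gives
\[
\ell_n(0)\ge cr^d(Ar)^{1-d}-o(r)\ge c_1r
\]
for some $c_1>0$. Now let $|z|\le\eta^2r$, with $\eta<1/4$. For an edge $e$ with head $y$, the quantity $|\partial\psi_z(e)-\partial\psi(e)|$ is at most $C\eta|y|^{1-d}$ if $|y|>\eta r$. It is always at most $C(1+|y|)^{1-d}+C(1+|y-z|)^{1-d}$. Its sum over the edges with head in $R_n$ is therefore at most $C\eta r$. By Lemma \ref{compare} and \eqref{rep}, $|\ell_n(z)-\ell_n(0)|\le C\eta r+o(r)$, which is at most $c_1r/2$ for small $\eta$ and large $n$. The number of visits to $z$ is comparable to $\ell_n(z)$, so the proof is complete.
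\end{proof}

\section{Some open problems}\label{open}

The conditions of Theorem \ref{transfer} hold under subexponential growth and fail for nonamenable graphs. Theorem \ref{groups} locates the boundary only among linear and solvable groups.

\begin{question}
Is there a transitive graph of exponential growth that carries recurrent RWCE of contrast arbitrarily close to $1$?
\end{question}

When small contrast fails, large contrast may still succeed. The proof of Theorem \ref{tree} relies on the absence of cycles.

\begin{question}
Is there a recurrent increasing RWCE of finite contrast on a regular tiling of the hyperbolic plane? Is there one on every one-ended finitely presented group?
\end{question}

The marking in Theorem \ref{transfer} is not explicit, and we have shown that the obvious choice works only on $\Z^d$.

\begin{question}
On a transitive graph of subexponential growth, is the walk recurrent when $a<1$ and the edges are marked away from the root? On $\Z^d$, does its range have a limit shape?
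\end{question}

Finally, all our recurrent examples are told by the marking where the origin lies. Once-reinforced random walk has no such information, and our results do not decide whether it is recurrent on $\Z^d$. By Theorems \ref{range} and \ref{central}, the range exponent $d/(d+1)$ predicted for strong reinforcement (see \cite{BP}) is exactly the smallest that a bounded monotone rule can produce.

\end{document}
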